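\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf 1}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\FB}{\operatorname{FB}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\GFT}{\operatorname{GFT}}
\newcommand{\dd}{\,\mathrm d}

\title{A Factor of \(e\) per Good:\\ Second-Best Gains from Trade in Convex Exchange Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
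We ask how much of the first-best gains from trade (GFT) survives private information in a quasilinear exchange economy with $m$ divisible goods.
There may be any number of traders.
Each has an arbitrary concave valuation, drawn independently of the others, so types are multi-dimensional and goods may be complements.
We prove that some Bayesian incentive compatible, individually rational and budget-balanced mechanism always obtains a fraction of first-best GFT that depends only on $m$.
We also determine the exponential rate of the best such fraction $r_m$:
\[
  e^{-m-O(\sqrt{m\log(m+1)})}\ \le\ r_m\ \le\ (m+1)e^{-m}.
\]
Thus a fixed number of goods admits a constant-factor guarantee, and each further good asymptotically costs a factor of $e$.
Without concavity, no positive guarantee holds even for one good.
The proof bounds every dual solution of the second-best program.
If information rents have light tails, we use Helly's theorem to clear the market with a random sample and $m+1$ further traders.
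If they have heavy tails, we show that concave traders can accommodate rare high-surplus partners at a vanishing incentive cost.
\end{abstract}

\section{Introduction}

In an exchange economy, traders hold several divisible goods, have concave preferences over them, and settle in money.
When preferences are public, all the available \emph{gains from trade} (GFT) can be realized.
The expectation of these gains is the \emph{first best}.
When preferences are private, a trading mechanism must be Bayesian incentive compatible (BIC), individually rational (IR) and weakly budget balanced (WBB).
The largest expected GFT under these constraints is the \emph{second best}.
Myerson and Satterthwaite~\cite{MS83} showed that it falls short of the first best already with one buyer, one seller and one item.
The quantitative question is how large the shortfall can be, and which features of the economy control it.

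This question is now well understood for markets made of two-party trades.
In bilateral trade, Deng et al.~\cite{DMSW22} proved the first constant guarantee, Fei~\cite{Fei22} improved it, and Liu et al.~\cite{LQRW26} showed that the worst-case ratio of second best to first best is $1/2$.
In single-parameter matching markets, Babaioff et al.~\cite{BRTW26} obtained a constant with the generalized random-offerer mechanism.
Bei, Wu and Zhou~\cite{BWZ26} showed that its exact guarantee is $1/e$, and asked whether such arguments reach multi-parameter markets.
The second-best ratio $1/2$ extends to matching markets~\cite{BLWZ26,LQW26}.
Most recently, Bergemann et al.~\cite{BCWWX26} extended it to multi-dimensional markets in which values and costs add across buyer--seller trades, subject to a public downward-closed constraint.

The classical exchange economy lies outside all of these models.
A producer who needs both steel and electricity has no separate value for her trade with each supplier.
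Her value is a nonlinear function of everything she receives, and its shape is private.
The efficient allocation may then be one transaction that links every trader in the market.
Transactions that need the consent of many privately informed parties are known to break down as the number of parties grows~\cite{MP90}.
To our knowledge, it was not known whether the ratio of second best to first best stays bounded away from zero in exchange economies with two goods.

We show that it does, for every fixed number of goods.
We also find the rate at which the guarantee decays as goods are added.

\subsection{Our Results}

We consider quasilinear economies with $m$ divisible goods and independent types.
Valuations are concave and otherwise unrestricted.
They need not be monotone, separable or substitutes, and a trader may buy some goods while selling others.
Markets must clear in every realization.

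\begin{theorem}[Main theorem, informal]
In every such economy, the second best is at least $e^{-m-O(\sqrt{m\log(m+1)})}$ times the first best, whatever the number of traders and their distributions.
No fraction larger than $(m+1)e^{-m}$ can be guaranteed.
\end{theorem}

The worst-case ratio is therefore $e^{-m+o(m)}$.
Theorems~\ref{thm:main} and~\ref{thm:tight} are the formal statements.
The lower bound is the main contribution.
The upper bound is a short calculation with perfect complements.
The same calculation shows that a single non-concave buyer can make the ratio exponentially small in the number of traders, even with one good.

Like the result of~\cite{BCWWX26}, ours is an existence theorem for Bayesian mechanisms.
It does not supply a simple or dominant-strategy mechanism.
The constants are chosen to obtain the correct exponent, and the explicit bound is numerically very weak for small $m$.

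\subsection{Technical overview}

We start from the dual description of the second best used by Bergemann et al.~\cite{BCWWX26}.
A dual solution places a continuous-time Markov chain on each trader's types.
The chain moves from a type toward the types that would imitate it.
We call the running time the \emph{level}.
Roughly, a trader can be treated as an imitator at level $x$ with probability $e^{-x}$.
For every dual solution we must find an allocation with large virtual surplus.

\paragraph{The obstacle.}
Let $k=m+1$.
An efficient allocation is a sum of balanced \emph{deals}, each involving $k$ traders.
With additive values, one can discard the deals of unavailable traders, and both surplus and information rents shrink in proportion.
With concave values this fails.
A large trader who loses most of her partners receives a small bundle, and an imitator may gain as much from that bundle as from the full one.
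The surplus then shrinks while the rent does not.
We split the argument according to whether imitators at a high level $H$ still account for a noticeable share of the first best.

\paragraph{Light tails.}
If they do not, we can extract nearly all of a trader's surplus at the price of making her available with probability about $1/H$.
Paying this price for all $k$ members of a deal would lose a factor $H^k$.
We instead show, using Helly's theorem, that a sparse random sample can clear the market with only $k$ further traders, at a polynomial loss.
The levels of these $k$ traders must be close to exponentially distributed with mean one.
Their sum concentrates near $k$, which gives the factor $e^{-k}$.

\paragraph{Heavy tails.}
Otherwise, rare types carry much of the surplus, and we must find partners for them while paying almost no rent to those partners.
We give each partner a mixture of the deals of her own type and of a chain of types that she could imitate, with slowly decaying weights.
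Imitation then only shifts the chain by one step, and by concavity it gains her very little.
We add the deals with rare traders in a way that preserves the conditional mean of this mixture.
If rare traders appear with probability about $\sigma$, the total loss is $O(\sigma^{1/k})$ times the first best, which is integrable over all levels above $H$.

\paragraph{Tightness.}
The hard instance has one buyer who needs all $m$ goods and one seller for each good.
Under power-law priors, information rents inflate every cost by the same factor, and a change of variables bounds the second best.

\subsection{Other related work}

\paragraph{Multi-dimensional markets.}
Cai et al.~\cite{CGMZ21} gave polylogarithmic approximations to the second best for one constrained-additive buyer.
Rubinstein et al.~\cite{RTZ26} obtained constant fractions of the first best for one additive seller and XOS buyers, assuming independence across items.
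The theorem of~\cite{BCWWX26} and ours cover different classes.
Theirs does not depend on the number of goods.
Ours allows complements among trades with different partners, where such a dependence is unavoidable.

\paragraph{Social welfare and large markets.}
Welfare approximations are known for a divisible good~\cite{BD14}, multi-unit bilateral trade~\cite{GGKLS19} and multilateral trade~\cite{EGR26}.
Welfare includes the value of the endowments, so these results give no bound on GFT.
Segal-Halevi et al.~\cite{SHA18} approximate GFT with several kinds of goods under substitutability and large-market assumptions.
We assume neither.

\paragraph{Technical connections.}
The flow duality is due to Cai, Devanur and Weinberg~\cite{CDW16}, and was brought to two-sided markets in~\cite{BCWZ17}.
Reading the flows as Markov chains, recovering true values with exponential clocks, and bounding the growth of the prior along the chain are all due to Bergemann et al.~\cite{BCWWX26}.
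Proposition~\ref{prop:dual} and Lemma~\ref{lem:resample} restate these ideas in the form we need.
Identity~\eqref{eq:telescope} plays the role of the exponential scale identity of Bei, Wu and Zhou~\cite{BWZ26}, with levels in place of quantile contractions.
Completing a random sample with a few chosen elements recalls Clarkson's algorithm for linear programming~\cite{Cla95}, and the net argument in Lemma~\ref{lem:sample} is standard in the study of subspaces of $\ell_1$~\cite{BLM89}.

\section{Preliminaries}

Throughout, $m\ge1$ is the number of goods, $k:=m+1$, and $z_+:=\max\{z,0\}$.

\subsection{Model and notation}

There are $n\ge2$ traders.
Trader $i$ has a public compact convex set $Z_i\subseteq\R^m$ of net trades, with $0\in Z_i$.
Her private type $\theta_i$ determines a continuous concave valuation $v_i(\theta_i,\cdot):Z_i\to\R$ with $v_i(\theta_i,0)=0$.
Her utility is her valuation minus her payment.
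Types are independent with known priors $f_i$, and $\E\max_{z\in Z_i}|v_i(\theta_i,z)|<\infty$.
We write $f$ for the product prior and call this a \emph{convex economy}.
A firm with a convex technology and private convex costs is a trader in this sense.

The feasible allocations and the first best are
\[
  \cZ:=\Bigl\{z\in\prod_iZ_i:\sum_iz_i=0\Bigr\},\qquad
  W(\theta):=\max_{z\in\cZ}\sum_iv_i(\theta_i,z_i),\qquad
  \FB:=\E[W(\theta)].
\]
A mechanism maps reports to a lottery over $\cZ$ and payments.
Its $\GFT$ is $\E\sum_iv_i(\theta_i,z_i)$ under truthful reporting.
It is BIC if truth maximizes each type's expected utility against truthful opponents.
It is interim IR if that utility is nonnegative, and ex-ante WBB if the expected sum of payments is nonnegative.
These conditions are imposed on a set of types of probability one.
Let $\SB$ be the supremum of $\GFT$ over mechanisms with all three properties.
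Let $r_m$ be the infimum of $\SB/\FB$ over convex economies with $m$ goods and $\FB>0$.

\begin{remark}[Ex-post versions]\label{rem:expost}
Two standard changes of payments preserve incentives and allocations; see also~\cite{BN09}.
Let $\bar\tau_i(\theta_i)$ and $U_i(\theta_i)$ be the interim payment and utility of trader $i$.
Charging $v_i(\theta_i,z_i)-U_i(\theta_i)$ on report $\theta_i$ gives ex-post IR with ex-ante WBB.
Charging
\[
  \bar\tau_i(\theta_i)-\frac1{n-1}\sum_{j\ne i}\bigl(\bar\tau_j(\theta_j)-\E\bar\tau_j\bigr)-\frac1n\sum_j\E\bar\tau_j
\]
gives interim IR with payments that sum to zero at every profile.
\end{remark}

From here to the end of Section~\ref{sec:main}, type spaces are finite and priors have full support.
Appendix~\ref{app:general} removes this restriction.

\subsection{Dual benchmarks}

A \emph{generator} is a square matrix with nonnegative off-diagonal entries and zero row sums.
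Matrices act on the type argument of a function, so that $(Av)(\theta,z)=\sum_{\theta'}A(\theta,\theta')v(\theta',z)$.
Priors are row vectors.
A \emph{certificate} consists of a number $a\in[0,1]$ and a generator $A_i$ on each trader's types, with $f_iA_i\le af_i$ coordinatewise.
Its \emph{virtual surplus} is
\[
  V:=\E\Bigl[\max_{z\in\cZ}\sum_i\bigl((I-A_i)v_i\bigr)(\theta_i,z_i)\Bigr]\ge0.
\]

\begin{proposition}[Dual criterion]\label{prop:dual}
If $V\ge(1-a)\gamma$ for every certificate, then some BIC, interim IR and ex-ante WBB mechanism has $\GFT\ge\gamma$.
\end{proposition}

The proof is in Appendix~\ref{app:dual}.
The condition is automatic when $a=1$.
We therefore fix a certificate with $q:=1-a>0$.

\paragraph{Contracts and levels.}
A \emph{contract} for trader $i$ is a pair $y=(z,\tau)\in Z_i\times\R$, with net value $u_i(\theta_i,y):=v_i(\theta_i,z)-\tau$.
A profile of contracts is \emph{feasible} if it sums to zero in both goods and money.
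The money in a contract is only an accounting device.
For a level $x\ge0$, define
\[
  u_i^x:=e^{xA_i}u_i,\qquad
  \varphi_i^x:=e^{xA_i}(I-A_i)u_i=u_i^x-\partial_xu_i^x .
\]
The matrix $e^{xA_i}$ is stochastic, so $u_i^x(\theta_i,\cdot)$ is concave and vanishes at zero.
Differentiating $e^{-x}u_i^x$ gives
\begin{equation}\label{eq:telescope}
  \int_0^Te^{-x}\varphi_i^x\dd x=u_i-e^{-T}u_i^T .
\end{equation}

\begin{lemma}[Resampling]\label{lem:resample}
Give the traders independent random labels.
A label either declares the trader absent or specifies a role and a level $x_i\ge0$.
Suppose that
\begin{equation}\label{eq:mass}
  \E\bigl[e^{ax_i}\1\{i\text{ is present}\}\bigr]\le1\qquad\text{for every }i.
\end{equation}
Draw $\theta\sim f$ independently of the labels.
Let $y$ be a feasible profile of contracts that depends on the labels, $\theta$ and fresh randomness, and is zero for absent traders.
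Then, summing over present traders,
\[
  \E\sum_iu_i^{x_i}(\theta_i,y_i)\le\FB,\qquad
  \E\sum_i\varphi_i^{x_i}(\theta_i,y_i)\le V.
\]
\end{lemma}

\begin{proof}
Since $\partial_x(f_ie^{xA_i})=f_iA_ie^{xA_i}\le af_ie^{xA_i}$, we have $f_ie^{xA_i}\le e^{ax}f_i$.
If $i$ is present, draw $\theta_i'$ from the row $e^{x_iA_i}(\theta_i,\cdot)$.
By~\eqref{eq:mass}, the vector $\Prb[i\text{ is present},\,\theta_i'=\cdot\,]$ is at most $f_i$.
If $i$ is absent, draw $\theta'_i$ from the normalized remainder.
Make these draws independently across traders and independently of the randomness in $y$.
Then $\theta'\sim f$.
The two sums in the statement have the same expectations as $\sum_iu_i(\theta_i',y_i)$ and $\sum_i((I-A_i)u_i)(\theta_i',y_i)$.
Money cancels in both, and the goods form an allocation in $\cZ$.
\end{proof}

We call $\varphi_i^{x_i}(\theta_i,y_i)$ the \emph{contribution} of trader $i$.
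A role has \emph{window} $T$ if its level has density $e^{-x}/(1-e^{-T})$ on $[0,T]$ and the contracts do not depend on that level.
Such a role, held with probability $\rho$, adds at most $\rho T/(1-e^{-T})$ to the left side of~\eqref{eq:mass}.
By~\eqref{eq:telescope}, its contribution, averaged over the level, is
\begin{equation}\label{eq:window}
  \frac{u_i-e^{-T}u_i^T}{1-e^{-T}}\,(\theta_i,y_i).
\end{equation}

\section{An \texorpdfstring{$e^{m+o(m)}$}{exp(m+o(m))}-Approximation for Convex Economies}\label{sec:main}

We use the following parameters, which depend only on $k=m+1$:
\begin{equation}\label{eq:parameters}
\begin{gathered}
  H:=20k^2,\qquad \alpha:=\frac1{4kH},\qquad \eta:=\frac{\alpha^2}{512k},\qquad \xi:=\frac{\eta}{3k},\\
  \Delta:=\sqrt{2k\ln(1/\xi)}+\ln(1/\xi),\qquad K:=\frac{e^{-k-\Delta}}{2kH}.
\end{gathered}
\end{equation}
Here $1/\eta=3276800\,k^7$ and $16\le\ln(1/\xi)\le17+8\ln k\le12k$.
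In particular, $\Delta=O(\sqrt{k\log k})$ and $k+\Delta\le18k\le H$.

\begin{theorem}[Main theorem]\label{thm:main}
Every convex economy with $m$ goods has a BIC, interim IR and ex-ante WBB mechanism with
\[
  \GFT\ge K\eta\,\FB,\qquad\text{where}\quad K\eta=e^{-m-O(\sqrt{m\log(m+1)})}.
\]
The mechanism can also be made either ex-post IR or exactly budget balanced at every profile.
\end{theorem}

By Proposition~\ref{prop:dual}, it suffices to show $V\ge qK\eta\FB$.
We first decompose the efficient allocation.
We then state two lower bounds on $V$, derive the theorem from them, and prove them in Sections~\ref{sec:light} and~\ref{sec:heavy}.

\subsection{First-best deals}

\begin{lemma}[Decomposition]\label{lem:deals}
Fix a profile $\theta$ and an efficient allocation $z^*$.
\begin{enumerate}[label=(\roman*)]
  \item There is $p\in\R^m$ such that $s_i:=v_i(\theta_i,z_i^*)-p\cdot z_i^*\ge0$ for all $i$. Moreover, $\sum_is_i=W(\theta)$.
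  \item If $n\ge k$, there are weights $\lambda_{C,i}\ge0$, for sets $C$ of exactly $k$ traders and $i\in C$, such that
  \[
    \sum_{C\ni i}\lambda_{C,i}=1\quad\text{for all }i,\qquad
    \sum_{i\in C}\lambda_{C,i}z_i^*=0\quad\text{for all }C.
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v_i^*=v_i(\theta_i,z_i^*)$.
Maximize $\sum_it_iv_i^*$ over $t\in[0,1]^n$ with $\sum_it_iz_i^*=0$.
By concavity, the objective is at most the GFT of the feasible allocation $(t_iz_i^*)_i$, so the optimum is $W(\theta)$.
Linear programming duality gives $p$ with $\sum_i(v_i^*-p\cdot z_i^*)_+=W(\theta)$.
The same sum without positive parts also equals $W(\theta)$, which proves (i).

For (ii), the all-ones vector lies in the pointed cone $\{t\ge0:\sum_it_iz_i^*=0\}$, so it is a sum of vectors on extreme rays.
The vectors $z_i^*$ in the support of an extreme ray have a one-dimensional space of linear dependencies, so there are at most $m+1$ of them.
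Pad each support to size $k$ with zero weights, and add up the vectors assigned to the same set.
\end{proof}

Adding traders with $Z_i=\{0\}$ changes neither $V$ nor $\FB$, so we assume $n\ge k$.
Fix these objects for every $\theta$, and put $y_i^*(\theta):=(z_i^*,p\cdot z_i^*)$.
To execute the \emph{deal} $(C,\theta)$ at \emph{intensity} $c\ge0$ is to add $c\lambda_{C,i}(\theta)y_i^*(\theta)$ to the contract of each $i\in C$.
This adds $c\lambda_{C,i}(\theta)$ to her \emph{load}.
Every deal is balanced in goods and money.
Since $Z_i$ is convex and contains zero, a combination of deals is feasible whenever all loads are at most one.

A contract is \emph{safe} for type $\theta_i$, with load $w$, if it is a nonnegative combination of contracts $y_i^*(\theta_i,\theta_{-i})$, for various $\theta_{-i}$, with coefficients summing to $w$.
Suppose that $y=\sum_bc_by^b+y'$, where the $y^b$ are contracts, $c_b\ge0$, and $y'$ is safe for $\theta_i$ with load at most $1-\sum_bc_b$.
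Concavity and Lemma~\ref{lem:deals}(i) give
\begin{equation}\label{eq:mix}
  u_i(\theta_i,y)\ge\sum_bc_b\,u_i(\theta_i,y^b).
\end{equation}

\subsection{Two bounds on virtual surplus}

We measure what imitators at level $x$ can gain from a fraction of a first-best contract:
\[
  \beta_i(x,\theta):=\max_{0\le t\le1}u_i^x\bigl(\theta_i,t\,y_i^*(\theta)\bigr)\ge0,\qquad
  B(x):=e^{-x}\,\E\sum_i\beta_i(x,\theta).
\]

\begin{lemma}\label{lem:tail}
For every $x\ge0$, $B(x)\le3k\FB$.
\end{lemma}

\begin{proof}
Label each trader \emph{marked}, at level $x$, with probability $e^{-x}/k$.
Label her \emph{plain}, at level $0$, with probability $1-1/k$.
Otherwise she is absent.
Condition~\eqref{eq:mass} holds.
Let $t_i$ attain $\beta_i(x,\theta)$.
Execute $(C,\theta)$ at intensity $t_i$ whenever $C$ consists of a marked trader $i$ and $k-1$ plain traders.

Plain traders have nonnegative net value.
A marked trader receives a random fraction of $t_iy_i^*(\theta)$.
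Given $\theta$, this fraction has mean $(1-1/k)^{k-1}\ge1/3$.
By concavity, her expected value under $u_i^x$ is at least $\beta_i(x,\theta)/3$.
The first inequality of Lemma~\ref{lem:resample} gives $B(x)/(3k)\le\FB$.
\end{proof}

The first of our two bounds is useful when $B(H)$ is small, and the second when it is large.

\begin{theorem}[Light-tail bound]\label{thm:light}
$V\ge K\bigl(2\eta\FB-B(H)\bigr)$.
\end{theorem}

\begin{theorem}[Heavy-tail bound]\label{thm:heavy}
$\displaystyle V\ge q\left(\frac{(4/9)^k}{80(k+1)}\,B(H)-6ke^{-H/k}\FB\right)$.
\end{theorem}

\subsection{From the two bounds to the approximation guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $B(H)\le\eta\FB$, Theorem~\ref{thm:light} gives $V\ge K\eta\FB\ge qK\eta\FB$.
Suppose instead that $B(H)>\eta\FB$.
For $k\ge2$,
\[
  \frac{960\,k(k+1)(9/4)^k}{\eta}\le e^{22}(k+1)^9e^k\le e^{11k}e^{5k}e^k\le e^{H/k}.
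\]
Hence the negative term in Theorem~\ref{thm:heavy} is at most half of the positive term, and
\[
  V\ge q\,\frac{(4/9)^k}{160(k+1)}\,\eta\FB\ge qK\eta\FB.
\]
The last step uses $4/9>1/e$ and $\Delta\ge16$.
The certificate was arbitrary, so Proposition~\ref{prop:dual} proves the theorem for finite type spaces.
Appendix~\ref{app:general} treats general priors, and Remark~\ref{rem:expost} gives the ex-post versions.
\end{proof}

\subsection{Proof of the light-tail bound}\label{sec:light}

We first show that a random sample of traders needs little outside help to trade.

\begin{lemma}[A sample and $k$ further traders]\label{lem:sample}
Let $z_1,\dots,z_n\in\R^m$ sum to zero, and let $s_1,\dots,s_n\ge0$ sum to $W$.
Let $R$ contain each index independently with probability $\alpha$.
With probability at least $1/2$, there are a set $J$ disjoint from $R$, with $|J|\le k$, and a vector $t\in[0,1]^n$ supported on $R\cup J$, such that
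\[
  \sum_it_iz_i=0,\qquad \sum_it_is_i\ge\frac{\alpha^2}{64k}\,W.
\]
\end{lemma}

\begin{proof}
Assume $W>0$ and put $\varepsilon:=\alpha^2/(64k)$.
Let $\mathcal L\subseteq\R^n$ be spanned by $(s_i)_i$ and the vectors $(p\cdot z_i)_i$ for $p\in\R^m$.
Its dimension is at most $k$.
Define
\[
  \mathcal N:=\Bigl\{\phi\in\mathcal L:\ \|\phi\|_1=1,\ \sum_i\phi_i\ge0,\ \max_i\phi_i\le\varepsilon\Bigr\}.
\]
For $\phi\in\mathcal N$, the sum $\sum_{i\in R}(\phi_i)_+$ has mean at least $\alpha/2$ and independent summands in $[0,\varepsilon]$.
By the Chernoff bound, it is below $\alpha/4$ with probability at most $e^{-\alpha/(16\varepsilon)}=e^{-4k/\alpha}$.
A maximal $(\alpha/8)$-separated subset of $\mathcal N$ in the $\ell_1$ norm has at most $(1+16/\alpha)^k$ points, by comparing volumes.
Also $(1+16/\alpha)e^{-4/\alpha}\le17e^{-4}<1/2$.
A union bound over this subset shows that, with probability at least $1/2$,
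\begin{equation}\label{eq:net}
  \sum_{i\in R}(\phi_i)_+\ge\alpha/8\ge\varepsilon\qquad\text{for all }\phi\in\mathcal N.
\end{equation}

Assume~\eqref{eq:net}, and write $\phi_i(p):=s_i-p\cdot z_i$.
Consider the convex subsets of $\R^m$
\[
  Q_0:=\Bigl\{p:\sum_{i\in R}\phi_i(p)_+<\varepsilon W\Bigr\},\qquad
  Q_i:=\{p:\phi_i(p)<\varepsilon W\}\quad(1\le i\le n).
\]
We have $\|\phi(p)\|_1\ge\sum_i\phi_i(p)=W$ for every $p$.
If $p$ lies in $Q_1,\dots,Q_n$, then $\phi(p)/\|\phi(p)\|_1\in\mathcal N$, and~\eqref{eq:net} gives $p\notin Q_0$.
So these $n+1$ sets have empty intersection.
By Helly's theorem, at most $m+1$ of them already have empty intersection.
Let $J$ consist of their nonzero indices outside $R$.
Then
\[
  \min_p\sum_{i\in R\cup J}(s_i-p\cdot z_i)_+\ge\varepsilon W.
\]
By linear programming duality, the left side is the maximum of $\sum_it_is_i$ over $t\in[0,1]^{R\cup J}$ with $\sum_it_iz_i=0$.
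\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
On $[0,H]$, define the decreasing function
\[
  \nu(x):=\Bigl(1-\frac1k\Bigr)e^{-x}+\frac1{2kH}\le1 .
\]
Each trader joins the \emph{pool} $R$ with probability $\alpha$, with window $H$.
She is \emph{special} at level $x\in[0,H]$ with density $e^{-x}\nu(x)$.
Otherwise she is absent.
The left side of~\eqref{eq:mass} is at most $2\alpha H+\int_0^H\nu\le1$.

Let $E_1,\dots,E_k$ be independent exponential variables with mean one.
For $x\in[0,H]$, put
\[
  G:=\Bigl\{(x_1,\dots,x_k)\in[0,H]^k:\prod_j\nu(x_j)\ge K\Bigr\},\qquad
  \psi(x):=\Prb[(x,E_2,\dots,E_k)\in G].
\]
The set $G$ is symmetric and $\psi$ is nonincreasing.
A sum of $N$ such exponentials exceeds $N+\sqrt{2Ns}+s$ with probability at most $e^{-s}$~\cite[Section~2.4]{BLM13}.
So $\sum_{j\ge2}E_j\le k-1+\Delta\le H$ with probability at least $1-\xi$.
On that event,
\[
  \nu(H)\prod_{j\ge2}\nu(E_j)\ge\frac{(1-1/k)^{k-1}e^{-(k-1+\Delta)}}{2kH}\ge K .
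\]
Thus $1-\xi\le\psi\le1$ on $[0,H]$.
We can therefore write $\psi(x)=\mu([x,H])$ almost everywhere, for a measure $\mu$ on $[0,H]$ with total mass in $[1-\xi,1]$ and $\mu([0,H))\le\xi$.

We now define the contracts.
Given $\theta$ and $R$, choose $J$ and $t$ as in Lemma~\ref{lem:sample} for the vectors $z_i^*(\theta)$ and the numbers $s_i(\theta)$.
If there are none, set $J=\varnothing$ and $t=0$.
There is no trade unless every member of $J$ is special.
In that case, complete their levels with $k-|J|$ fresh exponentials to a vector of length $k$.
If this vector lies in $G$, then with probability
\[
  K\prod_{j\in J}\frac{1-\alpha}{\nu(x_j)}
\]
give every trader $i$ the contract $t_iy_i^*(\theta)$.
This probability is at most one, by the definition of $G$ and $\nu\le1$.
The contracts are feasible.

Condition on $\theta$ and $R$.
Traders outside $R$ are independently special with level density $e^{-x}\nu(x)/(1-\alpha)$.
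Hence trade occurs with level vector $(x_1,\dots,x_k)$ with density $Ke^{-\sum_jx_j}\1_G$.
Evaluate all functions below at $(\theta_i,t_iy_i^*(\theta))$.
By~\eqref{eq:telescope}, the expected contribution of $i\in J$ is
\[
  K\int_0^He^{-x}\psi(x)\varphi_i^x\dd x=K\int_{[0,H]}\bigl(u_i-e^{-x}u_i^x\bigr)\dd\mu(x).
\]
By~\eqref{eq:window}, that of $i\in R$ is $K\bar\psi\,(u_i-e^{-H}u_i^H)$, where
\[
  \bar\psi:=\frac{1}{1-e^{-H}}\int_0^He^{-x}\psi(x)\dd x\in[1-\xi,1].
\]
We have $u_i\ge t_is_i\ge0$ and $u_i^x\le\beta_i(x,\theta)$.
So every trader, including those outside $R\cup J$, has expected contribution at least
\[
  K\Bigl((1-\xi)t_is_i-e^{-H}\beta_i(H,\theta)-\int_{[0,H)}e^{-x}\beta_i(x,\theta)\dd\mu(x)\Bigr).
\]
Lemma~\ref{lem:sample} gives $\E\sum_it_is_i\ge4\eta\FB$.
Summing over traders and applying Lemmas~\ref{lem:resample} and~\ref{lem:tail},
\[
  V/K\ge4(1-\xi)\eta\FB-B(H)-3k\xi\FB\ge2\eta\FB-B(H).\qedhere
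\]
\end{proof}

\subsection{Proof of the heavy-tail bound}\label{sec:heavy}

\paragraph{The contracts of rare traders.}
In this subsection, $t_i(\theta)$ is a fraction attaining $\beta_i(H,\theta)$.
Draw $\rho$ uniformly from $[0,2/3]$ and, independently, $\theta\sim f$.
Given $\rho$, let $O$ contain each trader independently with probability $2\rho/3$.
Define
\[
  \Gamma_i:=\frac14\sum_{C\ni i}\lambda_{C,i}(\theta)\1\{C\setminus\{i\}\subseteq O\},\qquad
  g(x):=\E\Bigl[\rho\sum_iu_i^x\bigl(\theta_i,\Gamma_it_i(\theta)y_i^*(\theta)\bigr)\Bigr].
\]
The function $g$ and its derivative are bounded.
We have $\Gamma_i\in[0,1]$ and $\E[\Gamma_i\mid\rho,\theta]=\frac14(2\rho/3)^{k-1}$.
Concavity and $\E\rho^k=(2/3)^k/(k+1)$ give
\begin{equation}\label{eq:gH}
  e^{-H}g(H)\ge\frac{3\,(4/9)^k}{8(k+1)}\,B(H).
\end{equation}
Our task is to supply these contracts to rare traders at a small loss from everyone else.

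Fix $\delta\in(0,1/4]$, and put
\[
  r:=1-\delta,\qquad \sigma:=\frac{(\delta/2)^k}{k},\qquad \bar u_j:=u_j^{\ln2}.
\]
Then $k\sigma\le\delta^2/4$, and so $(1+\sigma)^{k-1}\le e^{\delta^2/4}\le1+\delta/2$.
By~\eqref{eq:window}, a role with window $\ln2$ contributes $2u_j-\bar u_j$.

\paragraph{Histories.}
Let $P_j:=e^{(\ln2)A_j}$, so that $\bar u_j=P_ju_j$ and $f_jP_j\le2f_j$.
The reversed matrix
\[
  D_j(\theta_j',\theta_j):=\frac{f_j(\theta_j)P_j(\theta_j,\theta_j')}{2f_j(\theta_j')}
\]
is substochastic and satisfies $f_jD_j=f_j/2$.
Start from $\theta_j^0\sim f_j$ and run the chain $D_j$ until it is killed, obtaining $\theta_j^0,\dots,\theta_j^{L_j}$.
Draw all later terms of the sequence independently from $f_j$.
The infinite sequence together with $L_j$ is the \emph{history} of $j$.
Histories are independent across traders.
The definition of $D_j$ gives two properties.
\begin{enumerate}[label=(H\arabic*)]
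  \item Every term $\theta_j^l$ has law $f_j$.
  \item We have $\Prb[L_j\ge1]=1/2$. On this event, the shifted history $((\theta_j^1,\theta_j^2,\dots),L_j-1)$ has the law of a history. Given the shifted history, $\theta_j^0$ has law $P_j(\theta_j^1,\cdot)$.
\end{enumerate}

\paragraph{The standing market.}
Define a probability distribution $\pi$ on $\{0,1,\dots\}$ and weights $\omega_j\in[0,1]$ by
\[
  \pi(0):=\frac23,\quad \omega_j(0):=\frac\delta2,\qquad
  \pi(l):=\frac\delta3r^{l-1},\quad \omega_j(l):=r\1\{l\le L_j\}\qquad(l\ge1).
\]
They are chosen so that
\begin{equation}\label{eq:geometric}
  \pi(l)\omega_j(l)=\frac\delta3\,r^l\,\1\{l\le L_j\}\qquad\text{for all }l\ge0.
\end{equation}
For an index vector $\ell=(\ell_1,\dots,\ell_n)$, write
\[
  \pi(\ell):=\prod_{j=1}^n\pi(\ell_j),\qquad
  \omega_C(\ell):=\prod_{j\in C}\omega_j(\ell_j),\qquad
  \theta^\ell:=(\theta_j^{\ell_j})_j .
\]
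For a set $S$ of traders, the \emph{standing market} $X(S)$ executes $(C,\theta^\ell)$ at intensity $\frac12\pi(\ell)\omega_C(\ell)$, for every $\ell$ and every $k$-set $C\subseteq S$.
All loads are at most $1/2$, so both $X(S)$ and $2X(S)$ are feasible.

Let $X_j^-(S)$ be the contract $X_j(S)$ recomputed after shifting the history of $j$ alone.
Set it to zero if $L_j=0$.
Separating the terms with $\ell_j=0$ and using~\eqref{eq:geometric},
\begin{equation}\label{eq:shift}
  X_j(S)=rX_j^-(S)+\bigl(\text{a contract safe for }\theta_j^0\text{ with load at most }\delta/6\bigr).
\end{equation}
For a fixed $\rho\in[0,1]$, let $S$ contain each trader independently with probability $\rho$.
For $b\in\{1,2\}$, define
\[
  M_b(\rho):=\E\sum_{j\in S}\bar u_j\bigl(\theta_j^0,bX_j(S)\bigr).
\]
Property (H2) gives
\begin{equation}\label{eq:half}
  \E\sum_{j\in S}u_j\bigl(\theta_j^0,bX_j^-(S)\bigr)=\tfrac12M_b(\rho).
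\end{equation}

\begin{lemma}\label{lem:M}
For $b\in\{1,2\}$, we have $M_b(\rho)\le3\FB$ when $\rho\le1$, and $M_b(\rho)\ge-V/\delta$ when $\rho\le2/3$.
\end{lemma}

\begin{proof}
By~\eqref{eq:mix}, \eqref{eq:shift} and~\eqref{eq:half},
\[
  \E\sum_{j\in S}u_j\bigl(\theta_j^0,bX_j(S)\bigr)\ge\frac r2M_b(\rho).
\]
The left side is the GFT of a feasible allocation at the profile $\theta^0\sim f$, so it is at most $\FB$.
Since $r\ge3/4$, the upper bound follows.
For the lower bound, give the members of $S$ window $\ln2$.
Condition~\eqref{eq:mass} holds because $2\rho\ln2\le1$.
Lemma~\ref{lem:resample} gives $V\ge rM_b(\rho)-M_b(\rho)=-\delta M_b(\rho)$.
\end{proof}

We now add the rare traders to the standing market.

\begin{lemma}[Accommodating rare traders]\label{lem:absorb}
If $x\ge0$ and $\sigma e^{ax}\le1/5$, then
\[
  2V\ge\frac\sigma3\bigl(g(x)-g'(x)\bigr)-4\delta\FB .
\]
\end{lemma}

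\begin{proof}
Draw $\rho$ uniformly from $[0,2/3]$.
Given $\rho$, label each trader independently as
\begin{itemize}
  \item a \emph{host}, with probability $\rho$ and window $\ln2$;
  \item a \emph{guest}, with probability $\sigma\rho/2$ and level $x$;
  \item a \emph{helper}, with probability $\sigma\rho/2$ and window $\ln2$.
\end{itemize}
Otherwise she is absent.
Since $\sigma\le1/128$, the left side of~\eqref{eq:mass} is at most $\frac23(1+\frac1{256})\,2\ln2+\frac1{15}<1$.
Let $S$ be the set of hosts.
Call guests and helpers \emph{visitors}.
Draw histories for all traders, with $\theta^0$ as the profile in Lemma~\ref{lem:resample}.
The contracts $y$ are the sum of two parts.
\begin{enumerate}[label=(\alph*)]
  \item For every $\ell$ and every $k$-set $C\subseteq S$, execute $(C,\theta^\ell)$ at intensity
  \[
    \pi(\ell)\Bigl(\frac{(1+\sigma)^{k-1}}2\,\omega_C(\ell)-\frac{(k-1)\sigma}8\,\1\{\ell_C=0\}\Bigr).
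  \]
  Here $\ell_C=0$ means that $\ell_j=0$ for all $j\in C$. In that case $\omega_C(\ell)=k\sigma$, so the intensity is nonnegative.
  \item Draw one index vector $\hat\ell\sim\pi$. Consider every $C$ with $\hat\ell_C=0$ that consists of one visitor $i$ and $k-1$ hosts. Execute $(C,\theta^{\hat\ell})$ at intensity $t_i(\theta^{\hat\ell})/4$ if $i$ is a guest, and at intensity $(1-t_i(\theta^{\hat\ell}))/4$ if $i$ is a helper.
\end{enumerate}
Every load is at most $\frac12(1+\delta/2)+\frac14<1$, so $y$ is feasible.
Helpers are there to make the mean intensity in (b) equal to $1/8$, whichever member of $C$ is the visitor.

\smallskip\noindent\emph{Guests and helpers.}
By (H1), $\theta^{\hat\ell}$ has law $f$ and is independent of $\hat\ell$ and the labels.
Trader $i$ is a guest with $\hat\ell_i=0$ with probability $\sigma\rho/3$.
Each other trader is a host with index zero with probability $2\rho/3$.
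Comparing with the definition of $g$, the guests contribute exactly
\begin{equation}\label{eq:guests}
  \frac\sigma3\bigl(g(x)-g'(x)\bigr)
\end{equation}
in expectation.
A helper who trades has $\hat\ell_i=0$ and receives a fraction of $y_i^*(\theta^{\hat\ell})$.
So a helper contributes at least $-\beta_i(\ln2,\theta^{\hat\ell})$.
By Lemma~\ref{lem:tail}, the helpers together contribute at least
\begin{equation}\label{eq:helpers}
  -\frac\sigma3\cdot2B(\ln2)\ge-2k\sigma\FB .
\end{equation}

\smallskip\noindent\emph{The hosts' values under $\bar u_j$.}
Let $\widehat S$ be the set of hosts and visitors.
Condition on $\rho$, the histories, $\widehat S$, and the event that $j$ is a host.
Each other member of $\widehat S$ is independently a visitor with probability $\sigma/(1+\sigma)$.
Consider $C\subseteq\widehat S$ with $j\in C$.
With probability $(1+\sigma)^{1-k}$ it contains only hosts.
With probability $(k-1)\sigma(1+\sigma)^{1-k}$ it contains exactly one visitor, who is equally likely to be a guest or a helper.
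So the mean of part (b) cancels the mean of the negative term in part (a), and the conditional mean of $y_j$ is exactly $X_j(\widehat S)$.

Each trader lies in $\widehat S$ with probability $(1+\sigma)\rho$.
Jensen's inequality for the concave function $\bar u_j$ therefore gives
\begin{equation}\label{eq:imitators}
  \E\Bigl[\sum_{j\in S}\bar u_j(\theta_j^0,y_j)\Bigm|\rho\Bigr]\le\frac{M_1((1+\sigma)\rho)}{1+\sigma}.
\end{equation}

\smallskip\noindent\emph{The hosts' values under $u_j$.}
Put $r':=r(1+\sigma)^{k-1}$, so that $1-\delta\le r'\le1-\delta/2$.
Let $w_j\le1/4$ be the load of host $j$ in part (b), and abbreviate $X_j^-=X_j^-(S)$.
The negative term in (a) affects her only when $\ell_j=0$, and her deals in (b) have $\hat\ell_j=0$.
As in~\eqref{eq:shift}, $y_j$ is therefore $r'X_j^-$ plus a contract that is safe for $\theta_j^0$ with load at most $\delta/2+w_j$.
To make room for this load, write
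\[
  r'X_j^-=(r'-2w_j)X_j^-+w_j(2X_j^-).
\]
Both coefficients are nonnegative.
Together with the safe load, they sum to at most $r'+\delta/2\le1$.
By~\eqref{eq:mix},
\[
  u_j(\theta_j^0,y_j)\ge r'u_j(\theta_j^0,X_j^-)-w_j\bigl[2u_j(\theta_j^0,X_j^-)-u_j(\theta_j^0,2X_j^-)\bigr].
\]
The bracket is nonnegative by concavity, and it is determined by $S$ and the histories.
Given these and $\rho$, a non-host is a visitor with probability $\sigma\rho/(1-\rho)\le2\sigma$.
Hence the conditional mean of $w_j$ is at most $\sigma$.
Using~\eqref{eq:half},
\begin{equation}\label{eq:own}
  \E\Bigl[\sum_{j\in S}2u_j(\theta_j^0,y_j)\Bigm|\rho\Bigr]\ge(r'-2\sigma)M_1(\rho)+\sigma M_2(\rho).
\end{equation}

\smallskip\noindent\emph{Averaging over $\rho$.}
Bounds~\eqref{eq:imitators} and~\eqref{eq:own} evaluate $M_1$ at different points, which is why $\rho$ is random.
Let $\bar M:=\E M_1(\rho)$.
A change of variables and Lemma~\ref{lem:M} give
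\[
  \E\,\frac{M_1((1+\sigma)\rho)}{1+\sigma}
  =\frac{3}{2(1+\sigma)^2}\int_0^{2(1+\sigma)/3}M_1(s)\dd s
  \le\frac{\bar M}{(1+\sigma)^2}+3\sigma\FB .
\]
Subtract this from the mean of~\eqref{eq:own}, and use $M_2\ge-V/\delta$.
The hosts contribute at least
\[
  \bigl(r'-2\sigma-(1+\sigma)^{-2}\bigr)\bar M-3\sigma\FB-\frac\sigma\delta V .
\]
Since $1-2\sigma\le(1+\sigma)^{-2}\le1$, the coefficient of $\bar M$ lies in $[-\delta-2\sigma,0]$.
Also $\bar M\le3\FB$ and $\sigma\le\delta$.
So the hosts contribute at least $-(3\delta+9\sigma)\FB-V$.

Add~\eqref{eq:guests} and~\eqref{eq:helpers}.
Lemma~\ref{lem:resample}, applied for each $\rho$, bounds the total by $V$.
Finally, $k\sigma\le\delta/16$ implies $3\delta+9\sigma+2k\sigma\le4\delta$.
\end{proof}

The function $g$ does not depend on $\delta$.
We may therefore use a different standing market at each level.

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
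For $x\ge H$, set
\[
  \sigma(x):=\tfrac15e^{-H-a(x-H)},\qquad
  \delta(x):=2(k\sigma(x))^{1/k}\le3e^{-H/k}e^{-a(x-H)/k}\le\tfrac14 .
\]
Then $\sigma(x)e^{ax}\le1/5$, so Lemma~\ref{lem:absorb} applies.
Integrate it against the probability density $\kappa(x):=qe^{-q(x-H)}$ on $[H,\infty)$.
Since $a+q=1$, we have $\kappa(x)\sigma(x)=\frac q5e^{-x}$, and so
\[
  \int_H^\infty\kappa\,\frac\sigma3\,(g-g')\dd x=\frac q{15}e^{-H}g(H),\qquad
  \int_H^\infty\kappa\,\delta\dd x\le\frac{3qe^{-H/k}}{q+a/k}\le3kqe^{-H/k}.
\]
Therefore $2V\ge\frac q{15}e^{-H}g(H)-12kqe^{-H/k}\FB$.
Substituting~\eqref{eq:gH} completes the proof.
\end{proof}

\section{A Matching Exponential Upper Bound}\label{sec:tight}

We now show that the base $e$ cannot be improved and that concavity cannot be dropped.
The example is an instance of the holdout problem, in the spirit of Mailath and Postlewaite~\cite{MP90}.
For $m=1$ it gives the bound $2/e$ of Blumrosen and Mizrahi~\cite{BM16}.

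\begin{theorem}[Tightness]\label{thm:tight}
\begin{enumerate}[label=(\roman*)]
  \item For every $m\ge1$, $r_m\le(m+1)e^{-m}$.
  \item With one good and $n$ traders, of whom one may have a non-concave valuation, the infimum of $\SB/\FB$ is at most $ne^{1-n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\gamma\ge1$.
Let $c_0,\dots,c_m$ be independent, each with distribution function $c^\gamma$ on $[0,1]$.
Seller $i\in\{1,\dots,m\}$ can supply a quantity $d_i\in[0,1]$ of good $i$ at cost $c_id_i$.
The buyer values $z\in[0,1]^m$ at $(1-c_0)d_0$, where $d_0:=\min_iz_i$.
This is a convex economy.
Market clearing gives $d_0\le d_i$ for all $i$, and $\FB=\E(1-\sum_{i=0}^mc_i)_+>0$.

Take any BIC, interim IR and ex-ante WBB mechanism.
Let $\bar d_i(c)$ be the interim mean of $d_i$ given $c_i=c$.
The envelope formula and IR show that type $c$ of trader $i$ has utility at least $\int_c^1\bar d_i(s)\dd s$.
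Her expected utility is thus at least $\int_0^1\bar d_i(s)s^\gamma\dd s=\E[c_id_i]/\gamma$.
By WBB, $\GFT$ is at least the sum of expected utilities.
With $a:=1-1/k$,
\[
  \frac{\GFT}k\le\GFT-\frac a\gamma\sum_{i=0}^m\E[c_id_i]
  =\E\Bigl[d_0-\Bigl(1+\frac a\gamma\Bigr)\sum_{i=0}^mc_id_i\Bigr]
  \le\E\Bigl(1-\Bigl(1+\frac a\gamma\Bigr)\sum_{i=0}^mc_i\Bigr)_+ .
\]
Rescaling all $k$ variables shows that the right side equals $(1+a/\gamma)^{-\gamma k}\FB$.
As $\gamma\to\infty$, the resulting bound on $\SB/\FB$ tends to $ke^{-ak}=(m+1)e^{-m}$.

For (ii), let $n-1$ sellers supply the same good.
Let the buyer value $z\in[0,n-1]$ at $(1-c_0)d_0$, where $d_0:=(z-n+2)_+$.
Again $d_0\le d_i$ for every seller, and $d_0=1$ when all sellers supply one unit.
The same calculation applies with $k=n$.
\end{proof}

\section{Conclusion}

In convex exchange economies with independent types, the worst-case ratio of second best to first best is positive for every number of goods $m$, uniformly in the number of traders.
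It equals $e^{-m+o(m)}$.

We leave three questions open.
The first is the exact value of $r_m$, starting with $m=2$, and whether $r_m$ is within a polynomial factor of $e^{-m}$.
The second is whether a simple mechanism, in the spirit of the random offerer, achieves a guarantee that depends only on $m$.
The third is whether such a mechanism can be computed efficiently from samples.

\begin{thebibliography}{99}
\small

\bibitem{BRTW26} M.~Babaioff, A.~Rubinstein, X.~Tan, and K.~Wang. Approximating gains-from-trade in matching markets. 2026.

\bibitem{BLWZ26} X.~Bei, B.~Li, W.~Wu, and S.~Zhou. Second-best gains from trade in matching markets. arXiv:2609.18724, 2026.

\bibitem{BWZ26} X.~Bei, W.~Wu, and S.~Zhou. The power of simple mechanisms: A tight $e$-approximation for gains from trade in matching markets. arXiv:2609.37997, 2026.

\bibitem{BCWWX26} D.~Bergemann, Y.~Cai, K.~Wang, J.~Wu, and R.~Xu. Second-best trade is half efficient in multidimensional markets. arXiv:2611.14489, 2026.

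\bibitem{BD14} L.~Blumrosen and S.~Dobzinski. Reallocation mechanisms. In \emph{EC}, 2014. arXiv:1404.6786.

\bibitem{BM16} L.~Blumrosen and Y.~Mizrahi. Approximating gains-from-trade in bilateral trading. In \emph{WINE}, 2016.

\bibitem{BN09} T.~B\"orgers and P.~Norman. A note on budget balance under interim participation constraints: The case of independent types. \emph{Economic Theory} 39, 2009.

\bibitem{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BLM89} J.~Bourgain, J.~Lindenstrauss, and V.~Milman. Approximation of zonoids by zonotopes. \emph{Acta Mathematica} 162, 1989.

\bibitem{BCWZ17} J.~Br\"ustle, Y.~Cai, F.~Wu, and M.~Zhao. Approximating gains from trade in two-sided markets via simple mechanisms. In \emph{EC}, 2017.

\bibitem{CDW16} Y.~Cai, N.~R. Devanur, and S.~M. Weinberg. A duality based unified approach to Bayesian mechanism design. In \emph{STOC}, 2016.

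\bibitem{CGMZ21} Y.~Cai, K.~Goldner, S.~Ma, and M.~Zhao. On multi-dimensional gains from trade maximization. In \emph{SODA}, 2021. arXiv:2007.13934.

\bibitem{Cla95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM} 42, 1995.

\bibitem{DMSW22} Y.~Deng, J.~Mao, B.~Sivan, and K.~Wang. Approximately efficient bilateral trade. In \emph{STOC}, 2022.

\bibitem{EGR26} T.~Ezra, A.~Ganesh, and A.~Rubinstein. Welfare approximation in multilateral trade. arXiv:2608.11351, 2026.

\bibitem{Fei22} Y.~Fei. Improved approximation to first-best gains-from-trade. In \emph{WINE}, 2022.

\bibitem{GGKLS19} M.~Gerstgrasser, P.~W. Goldberg, B.~de~Keijzer, P.~Lazos, and A.~Skopalik. Multi-unit bilateral trade. In \emph{AAAI}, 2019. arXiv:1811.05130.

\bibitem{LQRW26} Z.~Liu, Y.~Qin, Z.~Ren, and Z.~Wang. Second-best bilateral trade is $1/2$ efficient. arXiv:2606.03849, 2026.

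\bibitem{LQW26} Z.~Liu, Y.~Qin, and Z.~Wang. From bilateral trade to matching markets: Sharp gains from trade. arXiv:2609.30702, 2026.

\bibitem{MP90} G.~J. Mailath and A.~Postlewaite. Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies} 57, 1990.

\bibitem{MS83} R.~B. Myerson and M.~A. Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory} 29, 1983.

\bibitem{RTZ26} Rubinstein, Tan, and Zhou. Work on gains from trade with multi-dimensional types on both sides, 2026. Cited as described in~\cite{BWZ26,BCWWX26}.

\bibitem{SHA18} E.~Segal-Halevi, A.~Hassidim, and Y.~Aumann. Double auctions in markets for multiple kinds of goods. In \emph{IJCAI}, 2018. arXiv:1604.06210.

\end{thebibliography}

\appendix

\section{Proof of the dual criterion}\label{app:dual}

Given an allocation rule, let $h_i(\theta_i',\theta_i)$ be the expected value of type $\theta_i'$ when she reports $\theta_i$ and the others are truthful.
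As the rule varies over all lotteries, the arrays $h$ form a compact convex set in a finite-dimensional space.
Define
\[
  \GFT(h):=\sum_i\sum_{\theta_i}f_i(\theta_i)h_i(\theta_i,\theta_i),\qquad
  \mathcal R_i(h,A_i):=\sum_{\theta_i,\theta_i'}f_i(\theta_i)A_i(\theta_i,\theta_i')h_i(\theta_i',\theta_i).
\]
For a fixed certificate, the maximum of $\GFT(h)-\sum_i\mathcal R_i(h,A_i)$ over $h$ is $V$.
Certificates form a convex set, and
\[
  \GFT(h)-\sum_i\mathcal R_i(h,A_i)-(1-a)\gamma
\]
is affine in $h$ and affine in the certificate.
By the hypothesis and Sion's minimax theorem, a single $h$ makes this expression nonnegative for all certificates.
Taking $a=0$ and $A_i=0$ gives $\GFT(h)\ge\gamma$.
Taking $a=1$ gives
\begin{equation}\label{eq:rent}
  \sum_i\ \sup_{A_i:\,f_iA_i\le f_i}\mathcal R_i(h,A_i)\le\GFT(h).
\end{equation}

For each $i$, consider minimizing $\E U_i$ over functions $U_i\ge0$ subject to
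\[
  U_i(\theta_i')-U_i(\theta_i)\ge h_i(\theta_i',\theta_i)-h_i(\theta_i,\theta_i)\qquad(\theta_i'\ne\theta_i).
\]
Write the multiplier of this constraint as $f_i(\theta_i)A_i(\theta_i,\theta_i')$, and complete $A_i$ to a generator.
The dual constraints become $f_iA_i\le f_i$, and the dual objective is $\mathcal R_i(h,A_i)$.
Each supremum in~\eqref{eq:rent} is nonnegative, hence finite.
By strong duality, there are feasible $U_i$ with $\sum_i\E U_i\le\GFT(h)$.
Charge $h_i(\theta_i,\theta_i)-U_i(\theta_i)$ on report $\theta_i$.
The constraints on $U_i$ are exactly BIC and interim IR, and expected revenue is $\GFT(h)-\sum_i\E U_i\ge0$.
\qed

\section{General priors}\label{app:general}

Identify trader $i$'s type with her valuation $v_i$, an integrable Borel random element of the separable Banach space $C(Z_i)$.
Take increasing finite $\sigma$-fields that generate the Borel $\sigma$-field, and let $v_i^N$ be the conditional expectation of $v_i$ given the $N$th one.
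Each $v_i^N$ is concave and vanishes at zero.
By martingale convergence, $\E\|v_i^N-v_i\|_\infty\to0$.
The first bests of the resulting finite economies therefore converge to $\FB$.

Apply the finite case of Theorem~\ref{thm:main} to the $N$th economy.
View its allocation rule as a probability kernel $Q^N$ from the original profiles to $\cZ$.
Since $\cZ$ is compact, these kernels are sequentially weak-$*$ compact in the dual of $L^1(f;C(\cZ))$.
Along a subsequence, there is thus a kernel $Q$ such that
\[
  \E\int F(v,z)\,Q^N(\mathrm dz\mid v)\longrightarrow\E\int F(v,z)\,Q(\mathrm dz\mid v)
  \qquad\text{for all }F\in L^1(f;C(\cZ)).
\]
The GFT of $Q$ is the limit of the GFTs in the finite economies, so it is at least $K\eta\FB$.

It remains to find payments.
For $w\in C(Z_i)$, let $\langle w,Q_i(v_i)\rangle$ be the interim mean of $w(z_i)$ on report $v_i$, and use the same notation for $Q^N$.
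Let $U_i^N(w)$ be the best interim utility that valuation $w$ can obtain in the $N$th mechanism.
This function is $1$-Lipschitz in $w$.
By IR and WBB, $U_i^N(v_i^N)\ge0$, and $\sum_i\E U_i^N(v_i^N)$ is at most the GFT of that mechanism.
Hence $U_i^N(0)$ is bounded in $N$.
Along a further subsequence, $U_i^N$ converges pointwise to a $1$-Lipschitz function $U_i$.
Then $U_i^N(v_i^N)\to U_i(v_i)$ in $L^1$.
So $U_i(v_i)\ge0$ almost surely, and $\sum_i\E U_i(v_i)\le\GFT(Q)$.

For each fixed $w$, BIC gives
\[
  U_i^N(w)\ge U_i^N(v_i^N)+\langle w-v_i^N,Q_i^N(v_i)\rangle .
\]
Integrate over an arbitrary Borel set of types $v_i$ and pass to the limit.
This shows that, almost surely,
\[
  U_i(w)\ge U_i(v_i)+\langle w-v_i,Q_i(v_i)\rangle .
\]
By separability and continuity, one set of types of probability one works for all $w$.
Charge $\langle v_i,Q_i(v_i)\rangle-U_i(v_i)$ on report $v_i$.
The last inequality is BIC, $U_i(v_i)\ge0$ is interim IR, and expected revenue is $\GFT(Q)-\sum_i\E U_i(v_i)\ge0$.
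\qed

\end{document}
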